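\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathptmx,amsmath,amssymb,amsthm,xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\triangles}{\textsc{Triangles}\xspace}
\newcommand{\tO}{\tilde{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\bits}{bits}
\DeclareMathOperator{\polylog}{polylog}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{Counting Triangles in Sparse Annotated Graph Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the annotated data streaming model, a client with little memory reads a massive input once, and an untrusted server supplies an answer together with a proof. The total cost is the length of the proof plus the client's space. Thaler showed that the triangles of an $n$-node graph can be counted exactly at total cost $O(n\log n)$. This is nearly optimal for dense graphs. For sparse graphs, no scheme was known that improves polynomially on both this bound and the cost of storing the graph.

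We consider dynamic graphs that never have more than $m$ edges or a node of degree above $d$. For every $v$, we give a scheme with space $\tO(v)$ and proof length $\tO(1+m/v+md/v^2)$. This tradeoff is optimal up to polylogarithmic factors for all $v\ge d$. Consequently the total cost of counting triangles is $\tilde\Theta(\sqrt m)$ whenever $2\le d\le\sqrt m$, and as a function of $n$ and $d$ it is $\tilde\Theta(\sqrt{nd})$ for every $d\ge2$.

With no bound on the degrees our total cost is $\tO(m^{2/3})$. We do not determine whether $\tO(\sqrt m)$ is possible in that case, but we prove that the Merlin-Arthur communication complexity is $\tilde\Theta(\sqrt m)$ regardless of the degrees. We also give a scheme with a commutative verifier and total cost $\tO(m^{3/5}+d^{3/4})$, in which only the final graph has to be sparse.
\end{abstract}

\section{Introduction}

A client that sends its data to a cloud service may want to check the answers it gets back without keeping a copy of the data. The \emph{annotated data streaming} model of Chakrabarti, Cormode, McGregor and Thaler \cite{ccmt} describes how this can be done without interaction. A \emph{verifier} makes one pass over the input and keeps a short secret summary. A \emph{prover} sends a proof of the answer, which the verifier tests against the summary. Such a protocol is called a \emph{scheme}. Its \emph{help cost} is the length of the proof, its \emph{space cost} is the verifier's memory, and its \emph{total cost} is their sum.

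Exact triangle counting (\triangles) has been a central test problem for this model. Without a prover it needs $\Omega(n^2)$ space on $n$-node graphs. Thaler \cite{thaler} gave a scheme of total cost $O(n\log n)$, matching the lower bound of \cite{ccmt} up to a logarithmic factor. Chakrabarti and Ghosh \cite{cg} and Chakrabarti, Ghosh and Thaler \cite{cgt} then showed how to trade help against space. The latter tradeoff is optimal whenever the space is at least $n$.

\paragraph{Sparse Graph Streams.}
These optimality results concern graphs with $\Theta(n^2)$ edges. For a graph with $m$ edges, the known argument only excludes total cost below about $\sqrt m$. Schemes aimed at sparse graphs appear in \cite{ccgt,cgt}, but none has total cost polynomially below $\min\{m,n\}$. Thus for graphs of bounded degree the best known schemes are as expensive as storing the entire input.

We close this quadratic gap for all graphs of maximum degree at most $\sqrt m$, a class that includes every regular graph. For the remaining graphs we narrow it.

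\subsection{Summary of Contributions and Techniques}

Throughout, $\tO$, $\tilde\Omega$ and $\tilde\Theta$ hide powers of $\log n$, and every help cost is taken to be at least $1$.

\subsubsection{New Schemes for Counting Triangles}

\begin{theorem}[Informal Version of Theorem \ref{thm:main}]\label{thm:main-informal}
Suppose that a dynamic graph never has more than $m$ edges or a node of degree above $d$. For every $v$ there is a scheme for \triangles with space cost $\tO(v)$ and help cost $\tO(1+m/v+md/v^2)$. In particular, there is a scheme of total cost $\tO(\sqrt m+(md)^{1/3})$.
\end{theorem}

The total cost is $\tO(\sqrt m)$ if $d\le\sqrt m$. Since $m\le nd$ and $d\le\min\{m,n\}$, it is always $\tO(\sqrt{nd})$ and always $\tO(m^{2/3})$. It is polynomially smaller than $n$ whenever $m\le n^{2-\Omega(1)}$. At $m=n^2$ and $d=n$ the theorem recovers, up to polylogarithmic factors, Thaler's bound and both of the tradeoffs for dense graphs in \cite{cgt}. See Table \ref{tab:compare}.

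\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Reference & (help cost, space cost) & Total Cost Achieved\\
\hline
\cite{ccmt} & $(n^2,1)$ and $(n^3/v,\ v)$ & $n^{3/2}$\\
\cite{ccgt} & $(mn/\sqrt v,\ v)$ & $(mn)^{2/3}$\\
\cite{thaler} & $(n,\ n)$ & $n$\\
\cite{cg} & $((n^2/v)^{3/2},\ v)$ & $n^{6/5}$\\
\cite{cgt} & $(n^2/v+n^3/v^2,\ v)$ and $(m+n^2/v,\ v)$ & $n$\\
\hline
Theorem \ref{thm:main-informal} & $(m/v+md/v^2,\ v)$ & $\sqrt m+(md)^{1/3}$\\
Theorem \ref{thm:comm-informal} & $((m/v)^{3/2}+(d/v)^3,\ v)$ & $m^{3/5}+d^{3/4}$\\
\hline
\end{tabular}
\caption{Schemes for \triangles, with polylogarithmic factors omitted.}
\label{tab:compare}
\end{table}

As in \cite{ccgt}, the honest prover of Theorem \ref{thm:main-informal} sends a short random seed when the stream begins. For insertion-only streams, the bounds $\tO(\sqrt{nd})$ and $\tO(m^{2/3})$ also hold with perfect completeness and a deterministic prover who speaks only at the end (Theorem \ref{thm:short}).

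The final state of our verifier, like that of Thaler's, depends on the order of the updates. Thaler conjectured that this is unavoidable at total cost $\tO(n)$. Our next result shows that it is avoidable for all graphs with at most $n^{5/3}$ edges. It also places no restriction on the intermediate graphs.

\begin{theorem}[Informal Version of Theorem \ref{thm:comm}]\label{thm:comm-informal}
If the final graph has at most $m$ edges and maximum degree at most $d$, then \triangles has a scheme of total cost $\tO(m^{3/5}+d^{3/4})$ whose verifier keeps only a linear sketch.
\end{theorem}

\step{Overview of the Proof.}
Thaler charges each triangle to its last edge. When $\{u,w\}$ arrives, one must therefore count the common neighbors of $u$ and $w$. His verifier does so by keeping a random point on a low-degree curve through the rows of the adjacency matrix. That point has $n$ nonzero coordinates even when all rows are sparse.

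We compress the rows \emph{before} passing a curve through them. A random point on the new curve is short, but it is not the compression of anything, so it cannot be decoded in the usual sense. This does no harm if the decoder is a polynomial of polylogarithmic degree. The verifier evaluates that polynomial at her point. The results lie on another low-degree curve, which passes through the correct answers and which the prover can afford to send.

For insertion-only streams the compression is just a list of edges. To support deletions we use a hash table that is linear in the input and has a low-degree decoder over small prime fields. The prover chooses the hash functions. A sum of Hankel determinants then certifies that no cell of the table was ever overloaded.

\subsubsection{Lower Bounds and the Remaining Gap}

\begin{theorem}[Informal Version of Theorems \ref{thm:lb} and \ref{thm:ma}]
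For $2\le d<n$ and $m\le nd$, every scheme for \triangles on graphs with $m$ edges and maximum degree $d$ has help cost times space cost $\tilde\Omega(m)$. In the Merlin-Arthur communication model, the product $\tO(m)$ is attainable for every choice of the help cost and with no bound on the degrees.
\end{theorem}

The lower bound is a routine adaptation of \cite{ccmt}. It shows that Theorem \ref{thm:main-informal} is optimal for all $v\ge d$. The statement one would most like is a scheme of total cost $\tO(\sqrt m)$ for \emph{all} graphs. We neither prove nor refute it when $d$ is polynomially larger than $\sqrt m$. The communication protocol shows that two-party Merlin-Arthur lower bounds cannot refute it unless they restrict the direction of communication.

\subsection{Other Related Work}

Our schemes use the sum-check protocol \cite{lfkn} in the one-message form of Aaronson and Wigderson \cite{aw}. Certifying many evaluations of a low-degree polynomial by a curve through the inputs is the batch evaluation technique of Williams \cite{williams}; see also Bj\"orklund and Kaski \cite{bk}. Splitting a row into chunks and keeping it at two random points follows \cite{cgt}.

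Hash functions chosen by the prover were used for sparse streams by Chakrabarti, Cormode, Goyal and Thaler \cite{ccgt}. Our overload test extends their test for injectivity from one item per cell to many. Working modulo several small primes to keep degrees low is an idea of Gur and Raz \cite{gr}, and our decoder uses the code of Kautz and Singleton \cite{ks}. The partition of the nodes in Theorem \ref{thm:comm-informal} is familiar from parallel triangle counting \cite{sv} and from \cite{cg}.

With logarithmically many rounds of interaction, triangles can be counted at polylogarithmic cost \cite{adrv}. Ghosh and Shah \cite{gs} discuss the current limits of lower bounds for non-interactive schemes.

\section{Models of Streaming Computation}

We use the definitions of \cite{ccgt}, which \cite{thaler} also follows. The prover may insert annotation before, between and after the stream updates. The verifier reads the annotated stream once, using coins hidden from the prover, and outputs a value or rejects.
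\begin{itemize}
\item \emph{Completeness:} on every valid stream, the honest annotation leads to the correct output with probability at least $2/3$. The honest prover may toss coins of his own. Completeness is \emph{perfect} if the probability is $1$.
\item \emph{Soundness:} on every valid stream and for every annotation, the verifier outputs a wrong value with probability at most $1/3$.
\end{itemize}
A scheme is \emph{online} if honest annotation never depends on future updates, and \emph{prescient} if it may. All of our schemes are online and have error at most $1/n$.

\paragraph{Graph Streams.}
The input is a sequence of $N$ updates $(\{u_i,w_i\},\Delta_i)$, where $u_i\neq w_i$ are nodes in $[n]=\{1,\dots,n\}$ and $\Delta_i$ is a nonzero integer. We assume a known bound $B=n^{O(1)}$ on $\sum_i|\Delta_i|$. Let $E_i$ be the symmetric matrix of edge multiplicities after $i$ updates. Its diagonal is zero. The goal is to compute
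\[
T=\sum_{\{u,w,z\}}E_N(u,w)\,E_N(w,z)\,E_N(z,u).
\]
Each term is linear in each multiplicity. Summing the changes caused by the individual updates gives the identity used in \cite{thaler}:
\begin{equation}\label{eq:last}
T=\sum_{i=1}^N\Delta_i\sum_{z\in[n]}E_{i-1}(z,u_i)\,E_{i-1}(z,w_i).
\end{equation}
A matrix is \emph{$(m,d)$-sparse} if it is nonnegative and its support is a graph with at most $m$ edges and maximum degree at most $d$. We assume $d\le m\le n^2$. Let $\ell=\lceil\log_2(n+1)\rceil$, and let $\bits(u)\in\{0,1\}^\ell$ be the binary expansion of $u$.

\paragraph{Interpolation.}
We work in finite fields $K$ of size $n^{O(1)}$. We fix an enumeration of each field, and identify an index $\gamma\in[g]$ with the $\gamma$th element. Let $\Lambda_\gamma$ be the polynomial of degree less than $g$ that is $1$ at $\gamma$ and $0$ on the rest of $[g]$. The range $g$ will be clear from the index. For an array $y$ of vectors over $K$, indexed by $[g]\times[t]\times[s]$, put
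\[
\tilde y(Z,X,\sigma)=\sum_{\gamma\in[g]}\sum_{\tau\in[t]}\Lambda_\gamma(Z)\Lambda_\tau(X)\,y(\gamma,\tau,\sigma).
\]
This agrees with $y$ on $[g]\times[t]\times[s]$ and is linear in $y$. Hence, for a fixed point $(r,r')$, the $s$ vectors $\tilde y(r,r',\sigma)$ can be maintained under additive updates to $y$.

\begin{lemma}[One-Message Sum-Check \cite{lfkn,aw}]\label{lem:sumcheck}
Let $P\in K[X_1,\dots,X_c]$, with $c\le3$, have degree at most $D_j$ in $X_j$, where $|K|\ge n\sum_jD_j$. Suppose $P$ is independent of the verifier's coins, and she knows $P(r)$ for a secret uniform $r\in K^c$. Let the prover list the $\prod_j(D_j+1)$ coefficients of a polynomial $\hat P$ with the same degree bounds. Using $O(\log n)$ further bits, the verifier can test whether $\hat P(r)=P(r)$ and compute the sum of $\hat P$ over a grid $[g_1]\times\dots\times[g_c]$. If $\hat P\ne P$, the test passes with probability at most $1/n$.
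\end{lemma}
\begin{proof}
Both $\hat P(r)$ and the grid sum are linear in the coefficients, with multipliers that can be computed as the coefficients arrive. The probability bound is the Schwartz--Zippel lemma.
\end{proof}

Fields are always taken large enough for this lemma and for the indices being interpolated.

\section{Upper Bounds}

\subsection{A Scheme for Short Streams}

Our first scheme shows the main idea without any hashing. Divide the nodes into $g$ \emph{groups} according to their residues modulo $g$. The \emph{load} of a group is the number of pairs consisting of an update and one of its endpoints in that group.

\begin{theorem}\label{thm:short}
Let $g,t,s\le n^{O(1)}$, and suppose that every group has load at most $ts$. Then \triangles has a scheme with help cost $\tO(gt^2)$ and space cost $\tO(g+s)$. Completeness is perfect, the prover is deterministic, and all annotation follows the stream. In particular, the following total costs are achievable:
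\begin{enumerate}
\item $O(\sqrt{nd}\log^2n)$, if at most $d\le n$ updates touch any one node;
\item $\tO(m^{2/3})$, if there are at most $m$ updates.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K$ be a prime field with more than $2B^3$ elements, so that $T$ is determined by its image in $K$. Update $i$ creates the two \emph{records}
\[
(\bits(u_i),\bits(w_i),\Delta_i),\quad(\bits(w_i),\bits(u_i),\Delta_i)\ \in K^{2\ell+1}.
\]
Each record is appended to a list belonging to the group of its first node. Index the positions of each list by $[t]\times[s]$. Let $R_i(\gamma,\tau,\sigma)$ be the record at position $(\tau,\sigma)$ of list $\gamma$ after $i$ updates, or the zero vector if that position is empty.

The polynomial $\eq(a,a')=\prod_{j=1}^\ell\bigl(a_ja'_j+(1-a_j)(1-a'_j)\bigr)$ tests equality of bit strings. Define
\[
F_i\bigl((a,b,c),(a',b',c')\bigr)=\Delta_i\,c\,c'\,\eq(a,a')\,\eq(b,\bits(u_i))\,\eq(b',\bits(w_i)),
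\]
which has degree at most $2\ell+1$ in each of its two vector arguments, and
\[
P(Z,X,Y)=\sum_{i=1}^N\ \sum_{\sigma,\sigma'\in[s]}F_i\bigl(\tilde R_{i-1}(Z,X,\sigma),\ \tilde R_{i-1}(Z,Y,\sigma')\bigr).
\]
Summing $P$ over $[g]\times[t]\times[t]$ applies $F_i$ to every ordered pair of positions in a common list. A pair contributes only if it holds records for $(z,u_i)$ and $(z,w_i)$ with the same $z$. All records with first node $z$ lie in one list. The sum is therefore the right side of \eqref{eq:last}.

\step{Prover's computation.}
After the stream, the prover sends $P$. Its degree is at most $(4\ell+2)(g-1)$ in $Z$ and at most $(2\ell+1)(t-1)$ in each of $X$ and $Y$. This takes $\tO(gt^2)$ bits, and $O(g\log^2n)$ bits if $t=1$.

\step{Verifier's computation.}
The verifier draws $(r_0,r_1,r_2)\in K^3$. She keeps the current length of each list, the $2s$ vectors $\tilde R(r_0,r_1,\sigma)$ and $\tilde R(r_0,r_2,\sigma)$, and a running sum. On update $i$ she first adds the $i$th term of $P(r_0,r_1,r_2)$ to the running sum. She then uses the list lengths to locate the two new records, and updates her vectors by linearity. This takes $O(g\log n+s\log^2n)$ bits. At the end she applies Lemma \ref{lem:sumcheck} and, if the test passes, outputs the grid sum.

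\step{Completeness and Soundness.}
The true polynomial always passes and yields $T$. Any other passes with probability at most $1/n$.

For item 1, take $t=1$, $g=\lceil\sqrt{nd}\,\rceil$ and $s=\lceil n/g\rceil d\le2\sqrt{nd}$. For item 2, take $g=1$, $t=\lceil m^{1/3}\rceil$ and $s=\lceil2m/t\rceil$.
\end{proof}

\subsection{A Scheme for Sparse Dynamic Streams}\label{sec:dynamic}

\begin{theorem}[Formal Version of Theorem \ref{thm:main-informal}]\label{thm:main}
For all $m,d,v\ge1$, there is an online scheme for \triangles, on streams in which every $E_i$ is $(m,d)$-sparse, with space cost $\tO(v)$ and help cost
\[
\tO\Bigl(1+\frac mv+\frac{md}{v^2}\Bigr).
\]
The prover sends $O(\log^2n)$ bits before the stream and everything else after it. Taking $v=\lceil\sqrt m+(md)^{1/3}\rceil$ gives total cost $\tO(\sqrt m+(md)^{1/3})$.
\end{theorem}

\noindent\textbf{Discussion.}
The lists of Theorem \ref{thm:short} have three drawbacks. They grow with every deletion, the groups may be unbalanced, and the verifier needs one counter per group. Hashing removes all three, but puts several edges into one cell. We must then decode a cell by a low-degree polynomial, and prevent a dishonest prover from choosing hash functions for which decoding fails. The next lemma does both. An \emph{item} is an ordered pair $e\in[n]^2$.

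\begin{lemma}\label{lem:cell}
Let $1\le L\le\polylog n$. There are integers $q,b\le\polylog n$, with $q>2$, and a linear map $S\colon\Z^{[n]^2}\to\Z^b$ with the following properties.
\begin{enumerate}
\item For every prime $p>q$ and item $e$, there is a polynomial $D_{p,e}$ over $\F_p$ of degree at most $pq$ such that $D_{p,e}(Sx)\equiv x_e\pmod p$ whenever $x$ has at most $L$ nonzero entries.
\item There is an integer polynomial $C$ of degree $L+1$ such that, for every nonnegative $x$,
\[
0\le C(Sx)\le\|x\|_1^{L+1}\,n^{2L(L+1)},
\]
and $C(Sx)=0$ if and only if $x$ has at most $L$ nonzero entries.
\end{enumerate}
For $p\le\polylog n$, the columns of $S$ and the values of $D_{p,e}$ and $C$ over a field of characteristic $p$ and size $n^{O(1)}$ can be computed in polylogarithmic time.
\end{lemma}

\begin{proof}
Let $q$ be a prime with $4L\ell<q\le8L\ell$. Let $f_e$ be the polynomial over $\F_q$ whose coefficients are the $2\ell$ bits of $e$. Number the items by a bijection $\alpha\colon[n]^2\to[n^2]$. The coordinates of $Sx$ are
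\[
Y_{a,c}=\sum_{e\,:\,f_e(a)=c}x_e\quad(a,c\in\F_q),
\qquad
\mu_j=\sum_e\alpha(e)^jx_e\quad(0\le j\le2L).
\]

For part 1, the polynomials of two distinct items agree at fewer than $2\ell$ points. If $x$ has at most $L$ nonzero entries, it follows that $Y_{a,f_e(a)}\neq x_e$ for at most $2L\ell<q/2$ values of $a$. So $x_e$ is the strict majority of these $q$ numbers. Since $p>q$, there is $\theta\in\F_p[X]$ of degree at most $q$ that equals $1$ on the integers in $(q/2,q]$ and $0$ on the integers in $[0,q/2]$. Put
\[
D_{p,e}=\sum_{c\in\F_p}c\cdot\theta\Bigl(\sum_{a\in\F_q}\bigl(1-(Y_{a,f_e(a)}-c)^{p-1}\bigr)\Bigr).
\]
On inputs from $\F_p$, the inner sum counts the $a$ with $Y_{a,f_e(a)}=c$. Thus only $c=x_e\bmod p$ contributes.

For part 2, let $C=\det(\mu_{j+j'})_{0\le j,j'\le L}$. This matrix equals $V\operatorname{diag}(x)V^{\top}$, where $V_{j,e}=\alpha(e)^j$. By the Cauchy--Binet and Vandermonde formulas,
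\[
C(Sx)=\sum_{|I|=L+1}\ \prod_{e\in I}x_e\prod_{\{e,e'\}\subseteq I}\bigl(\alpha(e)-\alpha(e')\bigr)^2 .
\]
Every term is nonnegative, and a term is positive exactly when $I$ lies in the support of $x$. The second product is at most $n^{2L(L+1)}$, which gives the upper bound. The claims about time follow from the formulas.
\end{proof}

We also need a standard tail bound.

\begin{lemma}\label{lem:tail}
Let $W_1,W_2,\dots$ be finitely many $k$-wise independent random variables in $[0,c]$, with $\sum_j\mathbf E[W_j]\le\mu c$. Then $\Pr[\sum_jW_j>2(\mu+k)c]\le2^{-k}$.
\end{lemma}
\begin{proof}
Scale so that $c=1$. Give a sequence of indices the weight $\prod\mathbf E[W_j]$, with the product taken over its distinct members. For a sequence of length $k$, this bounds the expectation of the corresponding product of variables. Appending a new index $j$ multiplies the weight by $\mathbf E[W_j]$. Appending a repeated index, for which there are fewer than $k$ choices, leaves it unchanged. Hence $\mathbf E[(\sum_jW_j)^k]\le(\mu+k)^k$, and Markov's inequality applies.
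\end{proof}

\paragraph{Common Parameters.}
We may assume that $v$ is a power of two and at most $2n^2$. Let $k\ge2$ be a sufficiently large constant multiple of $\ell$. Put $L=33k^2$, and take $q,b,S,D_{p,e},C$ from Lemma \ref{lem:cell}. Let $\Pi$ consist of the first $J$ primes above $q$, where $J$ is the least integer with
\begin{equation}\label{eq:J}
2^J>6B^3(2B)^{L+1}n^{2L(L+1)}.
\end{equation}
Then $J$ and all primes in $\Pi$ are polylogarithmic in $n$. For $p\in\Pi$, let $K_p$ be a sufficiently large extension of $\F_p$ of size $n^{O(1)}$.

All hash functions below have ranges whose sizes are powers of two. The honest prover draws them independently from the usual $k$-wise independent families of polynomials over a binary field. Each has a seed of $O(\log^2n)$ bits.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
Let $t\ge1$ be the least power of two with $tv\ge d$, and let $g\ge1$ be the least power of two with $gtv\ge m$. Then $t\le1+2d/v$ and $g\le1+2m/(tv)$. Since $d\le m$,
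\begin{equation}\label{eq:size}
gt^2\le t^2+2mt/v=O(1+m/v+md/v^2).
\end{equation}

\step{The table.}
Before the stream, the prover sends seeds for hash functions
\[
\phi\colon[n]\to[g],\qquad\psi=(\psi_1,\psi_2)\colon[n]^2\to[t]\times[v].
\]
The item $e=(z,u)$ belongs to the \emph{cell} $(\phi(z),\psi_1(e),\psi_2(e))$. Let $x_i(\gamma,\tau,\sigma)\in\Z^{[n]^2}$ agree with $E_i$ on the items of cell $(\gamma,\tau,\sigma)$ and vanish elsewhere. The cell is \emph{overloaded} at time $i$ if this vector has more than $L$ nonzero entries. Put $y_i(\gamma,\tau,\sigma)=Sx_i(\gamma,\tau,\sigma)$, and let $\tilde y_{p,i}$ be the interpolation over $K_p$ of $y_i\bmod p$.

\step{The polynomials.}
For each $p\in\Pi$, define over $K_p$
\begin{align}
A_{p,i}^{e}(Z,X)&=\Lambda_{\psi_1(e)}(X)\,D_{p,e}\bigl(\tilde y_{p,i}(Z,X,\psi_2(e))\bigr),\label{eq:A}\\
P_p(Z,X,Y)&=\sum_{i=1}^N\Delta_i\sum_{z\in[n]}\Lambda_{\phi(z)}(Z)\,A_{p,i-1}^{(z,u_i)}(Z,X)\,A_{p,i-1}^{(z,w_i)}(Z,Y),\notag\\
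Q_p(Z,X)&=\sum_{i=1}^N\sum_{\sigma\in[v]}C\bigl(\tilde y_{p,i-1}(Z,X,\sigma)\bigr).\notag
\end{align}
The sum of $Q_p$ over $[g]\times[t]$ is the residue modulo $p$ of the integer
\[
\Phi=\sum_{i=1}^N\sum_{\gamma,\tau,\sigma}C\bigl(Sx_{i-1}(\gamma,\tau,\sigma)\bigr).
\]
At any time, the $\ell_1$ norms of the cell vectors add up to at most $2B$. By Lemma \ref{lem:cell}(2) and \eqref{eq:J}, we have $0\le\Phi<2^J\le\prod_{p\in\Pi}p$. Therefore:
\begin{quote}
(a) The grid sums of all the $Q_p$ vanish if and only if no cell is overloaded at any time $i<N$.
\end{quote}

Suppose that no such overload occurs. For $e=(z,u)$, $i<N$ and $\tau\in[t]$, Lemma \ref{lem:cell}(1) shows that $A^e_{p,i}(\phi(z),\tau)$ equals $E_i(z,u)\bmod p$ if $\tau=\psi_1(e)$. It equals $0$ for the other $\tau$. When $P_p$ is summed over the grid, the factor $\Lambda_{\phi(z)}(Z)$ selects $Z=\phi(z)$. Comparing with \eqref{eq:last} gives:
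\begin{quote}
(b) If no cell is overloaded at any time $i<N$, the sum of $P_p$ over $[g]\times[t]\times[t]$ is $T\bmod p$.
\end{quote}

\step{Prover's computation.}
After the stream, the prover sends $P_p$ and $Q_p$ for every $p\in\Pi$. The degree of $P_p$ is at most $(1+2pq)(g-1)$ in $Z$ and at most $(1+pq)(t-1)$ in each of $X$ and $Y$. The degrees of $Q_p$ are at most $(L+1)(g-1)$ and $(L+1)(t-1)$. So the annotation has $\tO(gt^2)$ bits, which is the claimed bound by \eqref{eq:size}.

\step{Verifier's computation.}
The verifier stores the seeds. For each $p$ she draws $(r_0,r_1,r_2)\in K_p^3$ and maintains the $2v$ vectors
\[
\tilde y_{p,i}(r_0,r_1,\sigma),\quad\tilde y_{p,i}(r_0,r_2,\sigma)\qquad(\sigma\in[v]).
\]
When update $i$ arrives, her vectors from time $i-1$ determine the $i$th terms of $P_p(r_0,r_1,r_2)$ and $Q_p(r_0,r_1)$. She computes these terms by looping over $z$ and $\sigma$, and adds them to two running sums. The update adds $\Delta_i$ times a column of $S$ to $y$ once for the item $(u_i,w_i)$ and once for $(w_i,u_i)$. She applies these two changes to her vectors by linearity. Her space is $O(Jvb\log n)$ bits plus a polylogarithmic workspace, which is $\tO(v)$.

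At the end she applies Lemma \ref{lem:sumcheck} to each claimed polynomial. She rejects if a test fails or if some claimed $Q_p$ has a nonzero grid sum. Otherwise she recovers $T$ from the grid sums of the claimed $P_p$ by Chinese remaindering, using $0\le T\le B^3<2^J$.

\step{Completeness.}
Fix a time $i$ and a cell $(\gamma,\tau,\sigma)$. The number of items $(z,u)$ with $E_i(z,u)>0$ and $\phi(z)=\gamma$ is $\sum_z\deg(z)\,\mathbf 1[\phi(z)=\gamma]$, where degrees refer to the support of $E_i$. Each term is at most $d\le tv$, and the mean is at most $2m/g\le2tv$. By Lemma \ref{lem:tail}, the sum is at most $2(2+k)tv\le4ktv$ except with probability $2^{-k}$.

Fix $\phi$ for which this holds. The expected number of these items that $\psi$ sends to $(\tau,\sigma)$ is at most $4k$. By Lemma \ref{lem:tail} again, there are at most $10k\le L$ of them except with probability $2^{-k}$. There are $n^{O(1)}$ choices of a time and a cell. For large enough $k=O(\log n)$, no overload ever occurs with probability at least $1-1/n$. In that event the verifier outputs $T$, by (a) and (b).

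\step{Soundness.}
Fix any annotation. The stream and the seeds in the annotation determine all $P_p$ and $Q_p$, independently of the verifier's coins. If some claimed polynomial is wrong, its test fails with probability at least $1-1/n$. If all are right and the verifier does not reject, then (a) shows that no overload occurred, and (b) shows that her output is $T$.
\end{proof}

\noindent We add some remarks on Theorem \ref{thm:main}.
\begin{itemize}
\item \textbf{Unknown $m$ and $d$.} Soundness uses only the nonnegativity of the $E_i$. Moreover, the space bound does not depend on $g$ or $t$. The verifier can therefore run all $O(\log^2n)$ choices of $(g,t)$ in parallel and let the prover pick one at the end. Only $v$ has to be fixed in advance.

\item \textbf{Negative Intermediate Multiplicities.} These are allowed in \cite{thaler}. To handle them, write $E_i=E_i^+-E_i^-$, where the two nonnegative matrices accumulate the insertions and the deletions. Keep a table for each, test both for overload, and use the difference of the two decoded values in \eqref{eq:A}. The theorem then holds with $m$ and $d$ referring to the graph of all edges that are ever updated.

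\item \textbf{Time and Logarithmic Factors.} Both parties run in time polynomial in $n$, and we have not optimized the powers of $\log n$. On dense graphs the scheme of \cite{thaler}, with its single logarithm and constant update time, remains preferable.
\end{itemize}

\subsection{A Scheme with a Commutative Verifier}

\begin{theorem}[Formal Version of Theorem \ref{thm:comm-informal}]\label{thm:comm}
For all $m,d,v\ge1$, there is an online scheme for \triangles, on streams in which $E_N$ is $(m,d)$-sparse, with space cost $\tO(v)$ and help cost $\tO(1+(m/v)^{3/2}+(d/v)^3)$. Given the prover's initial seeds and her own coins, the verifier's state after the stream is a linear function of $E_N$. Taking $v=\lceil m^{3/5}+d^{3/4}\rceil$ gives total cost $\tO(m^{3/5}+d^{3/4})$.
\end{theorem}

\begin{proof}
Use the common parameters of Section \ref{sec:dynamic}. Let $t\ge1$ be the least power of two with $t^2v\ge m$ and $tv\ge d$. The prover begins by sending seeds for $\phi_1,\phi_2,\phi_3\colon[n]\to[t]$ and $\psi\colon[n]^2\to[v]$. Indices $j\in\{1,2,3\}$ are read cyclically.

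There are three tables. In table $j$, the item $(u,w)$ belongs to cell $(\phi_j(u),\phi_{j+1}(w),\psi(u,w))$. As before, apply $S$ to the restriction of $E_N$ to each cell, and let $\tilde y^j_p$ be the interpolation of the resulting array over $K_p$. Define
\begin{align*}
P_p(X_1,X_2,X_3)&=\sum_{z_1,z_2,z_3\in[n]}\ \prod_{j=1}^3\Lambda_{\phi_j(z_j)}(X_j)\,D_{p,(z_j,z_{j+1})}\bigl(\tilde y^j_p(X_j,X_{j+1},\psi(z_j,z_{j+1}))\bigr),\\
Q_p(X_1,X_2,X_3)&=\sum_{j=1}^3\sum_{\sigma\in[v]}C\bigl(\tilde y^j_p(X_j,X_{j+1},\sigma)\bigr).
\end{align*}
The sum of $Q_p$ over $[t]^3$ is $t\Phi\bmod p$, where $\Phi$ is now the sum of $C(Sx)$ over the cell vectors $x$ of all three tables. We have $0\le\Phi<2^J$, and $t$ is invertible modulo each odd prime $p$. So these grid sums all vanish exactly when no cell is overloaded. In that case the sum of $P_p$ over $[t]^3$ is
\[
\sum_{z_1,z_2,z_3}E_N(z_1,z_2)E_N(z_2,z_3)E_N(z_3,z_1)=6T\pmod p.
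\]

\step{Prover's and Verifier's computation.}
The prover sends all $P_p$ and $Q_p$. They have degree $\tO(t)$ in each variable, so this takes $\tO(t^3)$ bits, as claimed. For each $p$, the verifier draws $(r_1,r_2,r_3)\in K_p^3$. During the stream she maintains only the $3v$ vectors $\tilde y^j_p(r_j,r_{j+1},\sigma)$, which are linear in the input. Afterwards she evaluates $P_p$ and $Q_p$ at her point from these vectors. She then performs the checks of Theorem \ref{thm:main} and recovers $6T<2^J$ by Chinese remaindering.

\step{Soundness.}
As in Theorem \ref{thm:main}, a wrong polynomial is caught with probability at least $1-1/n$, and correct polynomials lead either to rejection or to the output $T$.

\step{Completeness.}
Fix a cell $(a,a',\sigma)$ of table $j$. Let $d_a(w)$ be the number of neighbors $u$ of $w$ in the final graph with $\phi_j(u)=a$. We apply Lemma \ref{lem:tail} in four steps, each conditioned on the hash functions already exposed.
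\begin{enumerate}
\item For each $w$, the mean of $d_a(w)$ is at most $d/t\le v$. Taking $c=v$ gives $d_a(w)\le4kv$.
\item The sum $\sum_wd_a(w)=\sum_u\deg(u)\,\mathbf 1[\phi_j(u)=a]$ has terms at most $tv$ and mean at most $2m/t\le2tv$. So it is at most $4ktv$.
\item Given $\phi_j$, the sum $\sum_wd_a(w)\,\mathbf 1[\phi_{j+1}(w)=a']$ has terms and mean at most $4kv$. So it is at most $16k^2v$.
\item Given $\phi_j$ and $\phi_{j+1}$, the number of nonzero items in the cell has mean at most $16k^2$. So it is at most $2(16k^2+k)\le L$.
\end{enumerate}
These conclusions fail with total probability at most $(n+3)2^{-k}$. A union bound over the $3t^2v=n^{O(1)}$ cells completes the proof.
\end{proof}

\section{Lower Bounds and Merlin-Arthur Communication}

In a Merlin-Arthur (MA) protocol, Alice and Bob each hold part of the input. Merlin sees both parts and broadcasts a proof of $h\ge1$ bits. Alice and Bob then check it by exchanging $v$ bits in both directions, using coins that Merlin has not seen. We use the following result of Klauck \cite{klauck}, in the form given in \cite{ccmt}: every MA protocol certifying that two subsets of an $M$-element universe are disjoint has $hv=\Omega(M)$.

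A scheme with help cost $h$ and space cost $v$ yields an MA protocol in which Alice runs the verifier on a prefix of the stream and sends the state to Bob. Merlin's message has $O(h\log n)$ bits, because it must also say where each piece of annotation occurs. It has $O(h)$ bits if annotation occurs only at the two ends of the stream \cite{ccgt}.

\begin{theorem}\label{thm:lb}
Let $2\le d<n$ and $3\le m\le nd$. Consider insertion-only streams defining simple graphs with at most $m$ edges and maximum degree at most $d$. Every MA protocol for \triangles on these graphs has $hv=\Omega(m)$. Hence every scheme, online or prescient, has $hv=\Omega(m/\log n)$, and $hv=\Omega(m)$ if its annotation occurs only at the two ends of the stream.
\end{theorem}

\begin{proof}
Let $n'=\lfloor n/3\rfloor$ and $d'=\min\{\lfloor d/2\rfloor,n'\}$. Take disjoint node sets $U,W,W'$ of size $n'$ and a bijection $w\mapsto w'$ from $W$ to $W'$. Let $\Gamma$ consist of $M=\min\{\lfloor m/3\rfloor,n'd'\}=\Omega(m)$ edges of a $d'$-regular bipartite graph between $U$ and $W$.

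Suppose Alice holds $\Gamma_A\subseteq\Gamma$ and Bob holds $\Gamma_B\subseteq\Gamma$. Alice inserts $\{u,w\}$ for each $(u,w)\in\Gamma_A$. Bob inserts $\{u,w'\}$ for each $(u,w)\in\Gamma_B$, and inserts $\{w,w'\}$ once for each $w$ incident to $\Gamma_B$. The resulting graph has at most $3M\le m$ edges and maximum degree at most $2d'\le d$. It is tripartite, and its triangles are exactly the triples $\{u,w,w'\}$ with $(u,w)\in\Gamma_A\cap\Gamma_B$. Certifying that $T=0$ therefore certifies disjointness.
\end{proof}

For MA communication this bound is tight along the whole tradeoff curve, whatever the degrees.

\begin{theorem}\label{thm:ma}
Suppose Alice and Bob each hold a multigraph on $[n]$ with at most $m$ distinct edges and at most $B$ edges in all. For all positive integers $h,v$ with $hv\ge m$, the number of triangles in the sum of the two multigraphs has an MA protocol with proof length $\tO(h)$ and communication $\tO(v)$. Hence its MA communication complexity is $\tilde\Theta(\sqrt m)$ for all $3\le m\le\binom n2$.
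\end{theorem}

\begin{proof}
We may assume $h,v\le m$. Let $E_A$ and $E_B$ be the multiplicity matrices. The number of triangles is the number within $E_A$, plus the number within $E_B$, plus
\[
\sum_{u<w}E_B(u,w)\,(E_A^2)(u,w)+\sum_{u<w}E_A(u,w)\,(E_B^2)(u,w).
\]
The players compute the first two counts on their own. By symmetry, it suffices to certify the first displayed sum. Work in a sufficiently large prime field of size $n^{O(1)}$.

Bob writes his edges $u<w$ as records $(\bits(u),\bits(w),E_B(u,w))$ in an $h\times v$ array $R$, padded with zero vectors. Let $\tilde R(X,\sigma)=\sum_{\tau\in[h]}\Lambda_\tau(X)R(\tau,\sigma)$. Alice knows the polynomial
\[
F(a,b,c)=c\sum_{u,w}(E_A^2)(u,w)\,\eq(a,\bits(u))\,\eq(b,\bits(w)),
\]
which has degree at most $2\ell+1$. Then $P(X)=\sum_{\sigma\in[v]}F(\tilde R(X,\sigma))$ has degree $O(h\ell)$, and its sum over $[h]$ is the required quantity. Merlin sends $P$. Bob draws $r$ and sends Alice $r$ and the $v$ vectors $\tilde R(r,\sigma)$. Alice computes $P(r)$ and applies Lemma \ref{lem:sumcheck}. The matching lower bound is Theorem \ref{thm:lb} with $d=n-1$.
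\end{proof}

This protocol does not give a scheme, because one of its two messages travels backward along the stream.

\section{Open Questions}

\begin{itemize}
\item Is there a scheme of total cost $\tO(\sqrt m)$ for all graphs with $m$ edges? A simple instance shows the difficulty. The stream first lists a star with leaf set $U$, and then a matching on the nodes other than the center. The answer is the number of matching edges inside $U$. We know no scheme of total cost polynomially below $n^{2/3}$ for this problem. A lower bound of $n^{1/2+\Omega(1)}$ would exceed the square root of the input size, and so would answer the first open question of \cite{thaler}.

\item What is the optimal help cost when $v<d$? We do not claim that the term $md/v^2$ is best possible.

\item Is total cost $\tO(\sqrt{nd})$ possible when only the final graph has maximum degree $d$? Is it possible with a commutative verifier? For $d=n$, a positive answer to the second question would refute Thaler's conjecture.

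\item Can Theorem \ref{thm:main} be achieved with a deterministic prover who speaks only after the stream?
\end{itemize}

\end{document}
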